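# A short proof of well-posedness for the four-wave spectral hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenzweig and Staffilani proved local well-posedness of the four-wave spectral hierarchy in weighted $L^\infty$ spaces, using three resonant-manifold estimates of Germain, Ionescu and Tran. We give a short self-contained proof. One pointwise majorant controls all four collision terms, and one binomial inequality gives both existence and uniqueness. The constants are explicit, and the doubling assumption on the dispersion law is not needed. We also determine exactly when solutions stay continuous at zero frequency, a point left implicit in the original proof.

## 1. Setting and results

### The hierarchy

Fix $s>2$, and put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $w(x)=\langle x\rangle^{-s}$. The dispersion law on $\mathbb R^3$ is $\omega(k)=\Omega(|k|)$, where for some $c>0$,

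$$
\Omega\in C([0,\infty))\cap C^1((0,\infty)),\qquad \Omega'(r)\ge cr\quad(r>0). \tag{H}
$$

For $k\in\mathbb R^3$, the collision measure is

$$
d\mu_k=\delta(k+k_1-k_2-k_3)\,\delta(\Phi)\,dk_1\,dk_2\,dk_3,\qquad
\Phi=\omega(k)+\omega(k_1)-\omega(k_2)-\omega(k_3).
$$

As in [GIT, RS], this means that we set $k_3=k+k_1-k_2$, integrate in $k_2$ against surface measure on $\{\Phi=0\}$ divided by $|\nabla_{k_2}\Phi|$, and then integrate in $k_1$.

Let $D$ be $\mathbb R^3$ or $\mathbb R^3\setminus\{0\}$. Let $X_m$ be the Banach space of continuous functions on $D^m$ with

$$
\|f\|=\sup_{\xi\in D^m}\langle\xi_1\rangle^s\cdots\langle\xi_m\rangle^s|f(\xi)|<\infty .
$$

For $\varepsilon>0$, let $\mathfrak L_\varepsilon$ be the Banach space of sequences $F=(f^{(m)})_{m\ge1}$ with $f^{(m)}\in X_m$ and

$$
\|F\|_\varepsilon=\sum_{m\ge1}\varepsilon^m\|f^{(m)}\|<\infty .
$$

When $D=\mathbb R^3$, this is the space $\mathfrak L^\infty_{s,\varepsilon}$ of [RS], whose norm is modelled on [CP].

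Write $\hat\xi_i$ for $\xi=(\xi_1,\dots,\xi_m)$ with its $i$th entry deleted. For $f\in X_{m+2}$ define

$$
\mathfrak C_mf(\xi)=\sum_{i=1}^m\int\Big[f(\hat\xi_i,k_1,k_2,k_3)+f(\xi,k_2,k_3)-f(\xi,k_1,k_3)-f(\xi,k_1,k_2)\Big]\,d\mu_{\xi_i}. \tag{1}
$$

(The deltas in [RS] are printed with $\xi_1$ in every summand. The intended variable is $\xi_i$, as their factorized solutions and symmetry reductions require.)

Set $(\mathfrak CF)^{(m)}=\mathfrak C_mf^{(m+2)}$. The *spectral hierarchy* is the equation

$$
F(t)=F_0+\int_0^t\mathfrak CF(\tau)\,d\tau, \tag{2}
$$

read component by component.

### Previous results

The hierarchy was derived formally in [CDR], following [ES]. A rigorous derivation from the cubic Schrödinger equation is given in [DH].

The well-posedness theorem is [RS, Theorem 2.1]. It takes $D=\mathbb R^3$ and assumes (H), $\Omega\ge0$, and the doubling condition $2\Omega(r)\le\Omega(c_2r)$. It asserts that for each $\varepsilon\in(0,1)$ there are $\eta\in(0,\varepsilon)$ and $T>0$ with the following property. For symmetric $F_0\in\mathfrak L_\varepsilon$, the series $\sum_j t^j\mathfrak C^jF_0/j!$ converges, is the unique solution of (2) in $C([0,T];\mathfrak L_\eta)$, and has norm at most a constant times $\|F_0\|_\varepsilon$.

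Its proof imports the three estimates [GIT, Propositions 3.1–3.3]. These use an implicit-function parametrization of the resonant surface, a computation of its area element, a spherical averaging inequality, and the doubling condition. Each estimate is lifted separately to the hierarchy. The resulting double series is then split into two regimes and summed using Stirling-type bounds.

To my knowledge, this has remained the simplest proof in this generality. For $\omega=|k|^2$ alone, the collision bound also follows from the explicit isotropic kernel, as noted in [GIT], or from the hard-sphere parametrization [AL]. Power laws are treated in [Z]. The spatially inhomogeneous hierarchy, with $\omega=|k|^2$ and decay exponent above $3$, is treated in [AMPT] using the Hewitt–Savage theorem and a board game argument.

### Results

Define

$$
M=\frac{128\pi^2\,6^s}{c\,(s-2)^2},\qquad T(\varepsilon,\eta)=\frac{\varepsilon(\varepsilon-\eta)}{4M},
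$$

$$
Z=\{(a,b)\in(0,\infty)^2:\ \Omega(a)+\Omega(b)=\Omega(0)+\Omega(a+b)\},
$$

and let $|Z|$ be the Lebesgue measure of $Z$.

**Theorem 1.** *Assume* (H). *Take $D=\mathbb R^3$ if $|Z|=0$, and $D=\mathbb R^3\setminus\{0\}$ otherwise. Let $0<\eta<\varepsilon$, $T=T(\varepsilon,\eta)$ and $F_0\in\mathfrak L_\varepsilon$. Then*

$$
F(t)=\sum_{j\ge0}\frac{t^j}{j!}\,\mathfrak C^jF_0
$$

*converges absolutely in $C([0,T];\mathfrak L_\eta)$, solves* (2), *and satisfies*

$$
\sup_{0\le t\le T}\|F(t)\|_\eta\le2\|F_0\|_\varepsilon .
$$

*For every $S>0$, equation* (2) *has at most one solution in $C([0,S];\mathfrak L_\eta)$.*

By linearity, the solution map is Lipschitz. Symmetric data give symmetric solutions, since each $\mathfrak C_m$ preserves symmetry.

The set $Z$ is empty when $\Omega$ is strictly convex. This covers all the examples in [RS]: the Schrödinger, Bogoliubov and Bohm–Pines laws and their low-temperature approximations. When $|Z|>0$, the origin has to be removed, because the original statement then fails.

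**Proposition 2.** *Assume* (H) *and $|Z|>0$, and take $D=\mathbb R^3$. There is a symmetric $F_0$, belonging to $\mathfrak L_\varepsilon$ for all $\varepsilon<1$, for which* (2) *has no solution in $C([0,T];\mathfrak L_\eta)$ for any $T,\eta>0$. If $\Omega'(0)=0$, this remains true when* (2) *is imposed only at nonzero frequencies.*

Thus Theorem 1 contains [RS, Theorem 2.1] for every dispersion law for which that statement is true, and corrects it for the remaining ones.

### What is new

The main simplification is the pointwise bound (7) below. It controls all four collision terms at once by a function whose integral is immediate. It compares the weights using only momentum conservation, so it needs neither spherical averaging nor the doubling condition. The treatment of continuity is also new: the arguments in [GIT, §3] and [RS, §3] estimate norms only.

The other two ingredients are short forms of known ideas.

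- The density $J$ in (4) was found in [GIT]. We obtain it from a one-line Jacobian in the classical two-centre coordinates. Equivalent coordinates are used for $\omega=|k|$ in [Z]. The symmetry $k_2\leftrightarrow k_3$ is also exploited in [GIT, AL].
- Section 3 is Ovsyannikov's argument in a scale of Banach spaces [O], familiar for the Boltzmann hierarchy [GST, Chapter 5]. Here it reduces to the binomial theorem.

No result from these papers is used in the proofs.

## 2. The collision estimate

**Lemma 3.** *With $D$ as in Theorem 1, $\mathfrak C_m$ maps $X_{m+2}$ to $X_m$ with norm at most $Mm$.*

*Proof.* **Step 1: coordinates.** Fix $k\in\mathbb R^3$. Use $P=k+k_1$ as a variable in place of $k_1$, and put

$$
p=|P|,\qquad E=\omega(k)+\omega(P-k).
$$

For $P\neq0$, let $(x,\rho,\theta)$ be cylindrical coordinates of $k_2$ about the axis $\mathbb RP$, with the origin of $\theta$ depending measurably on $P$ alone. The axis has zero surface measure and can be discarded. Set $a=|k_2|$ and $b=|k_3|=|P-k_2|$, so that

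$$
a^2=x^2+\rho^2,\qquad b^2=(x-p)^2+\rho^2 .
$$

Then $ab\,da\wedge db=p\rho\,dx\wedge d\rho$. Hence $(a,b,\theta)$, with $|a-b|<p<a+b$, are coordinates off the axis, and

$$
dk_2=\frac{ab}{p}\,da\,db\,d\theta,\qquad \Phi=E-\Omega(a)-\Omega(b).
$$

The exchange $k_2\leftrightarrow k_3$ preserves $\mu_k$, so it suffices to describe the half $a<b$. (The set $a=b$ has no mass, since there $\Phi=0$ determines $a$.) On this half, $b$ ranges over $\max(a,p-a)<b<a+p$. The equation $\Phi=0$ has a root $b$ in this range, necessarily unique, exactly when

$$
\Omega(a)+\Omega(\max(a,p-a))<E<\Omega(a)+\Omega(a+p). \tag{3}
$$

Let $U_k$ be the set of $(P,a,\theta)$ satisfying (3). Integrating out $b$ gives

$$
\int\varphi\,d\mu_k=\int_{U_k}\big[\varphi(k_1,k_2,k_3)+\varphi(k_1,k_3,k_2)\big]\,J\,dP\,da\,d\theta,
\qquad J=\frac{ab}{p\,\Omega'(b)}\le\frac{a}{cp}. \tag{4}
$$

In particular, $k_1,k_2,k_3\ne0$ almost everywhere for $\mu_k$, so (1) makes sense for either choice of $D$.

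**Step 2: one majorant.** With $k=\xi_i$, the bracket in (1) is bounded in absolute value by $\|f\|\,w(\xi_1)\cdots w(\xi_m)\,W$, where

$$
W=w(k_1)w(k_2)w(k_3)\big(\langle k\rangle^s+\langle k_1\rangle^s+\langle k_2\rangle^s+\langle k_3\rangle^s\big).
$$

The norm bound therefore follows from

$$
\int W\,d\mu_k\le M\qquad\text{for every }k\in\mathbb R^3. \tag{5}
$$

On $U_k$ we have $|k_2|\le|k_3|$. Since $k=k_2+k_3-k_1$, all four vectors have length at most $3\max(|k_1|,|k_3|)$. Since $P=k_2+k_3$, we also have $|k_3|\ge p/2$. Therefore

$$
W\le4\cdot3^s\,w(k_2)\max\{w(k_1),w(k_3)\}\le4\cdot6^s\,w(a)\max\{w(P-k),w(P)\}. \tag{6}
$$

Put $h(y)=w(y)/|y|$. If $y$ is the shorter of $P-k$ and $P$, the last maximum equals $w(y)$, and $w(y)/p\le h(y)$. Hence

$$
WJ\le\frac{4\cdot6^s}{c}\;a\,w(a)\,\big[h(P-k)+h(P)\big]. \tag{7}
$$

Now $\int_0^\infty a\,w(a)\,da=1/(s-2)$ and $\int_{\mathbb R^3}h=4\pi/(s-2)$. As $W$ is symmetric in $k_2,k_3$, formula (4) gives

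$$
\int W\,d\mu_k\le2\cdot\frac{4\cdot6^s}{c}\cdot2\pi\cdot\frac1{s-2}\cdot\frac{8\pi}{s-2}=M .
$$

**Step 3: continuity.** Write the $i$th integral in (1) in the form (4), with $k=\xi_i$, and extend its integrand by zero outside $U_k$. We apply dominated convergence as $\xi$ varies. Since $w(P-k)\le(1+|k|)^sw(P)$, inequality (6) gives the integrable majorant $Ca\,w(a)h(P)$, locally uniformly in $\xi$.

Where (3) holds, $b=\Omega^{-1}(E-\Omega(a))$ depends continuously on $k$, and so do $J,k_1,k_2,k_3$. Thus, for fixed $(P,a,\theta)$ with $P\ne k$, the integrand is continuous at $\xi$ unless $E$ equals one of the two bounds in (3). It remains to see that these exceptional $(P,a,\theta)$ form a null set.

Suppose $k\ne0$, and fix $a$ and $p$. The bounds in (3) are then fixed, while $E$ is strictly decreasing in $P\cdot k$. So equality holds on at most two circles of the sphere $|P|=p$.

Suppose $k=0$. Then $E=\Omega(0)+\Omega(p)$ lies strictly below the upper bound. It equals the lower bound only on the null set $\{2\Omega(a)=E\}$ or on

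$$
N=\{(P,a,\theta):\ a<p/2,\ (a,p-a)\in Z\}.
$$

The case $k=0$ arises only when $D=\mathbb R^3$. Then $|Z|=0$, so $N$ is null. ∎

## 3. Proof of Theorem 1

Let $F=(f^{(m)})\in\mathfrak L_\varepsilon$. By Lemma 3 and the inequality $m+2i-2\le2(m+i)$,

$$
\frac1{j!}\big\|(\mathfrak C^jF)^{(m)}\big\|
\le M^j\prod_{i=1}^j\frac{m+2i-2}{i}\;\|f^{(m+2j)}\|
\le(2M)^j\binom{m+j}{j}\|f^{(m+2j)}\| .
$$

The binomial theorem gives $\binom{m+j}{j}\eta^m(\varepsilon-\eta)^j\le\varepsilon^{m+j}$. Multiplying the last display by $\eta^m\,T(\varepsilon,\eta)^j$ and summing over $m$, we get

$$
\frac{T(\varepsilon,\eta)^j}{j!}\,\|\mathfrak C^jF\|_\eta\le2^{-j}\|F\|_\varepsilon\qquad(j\ge0,\ 0<\eta<\varepsilon). \tag{8}
$$

**Existence.** By (8), the series converges absolutely in $C([0,T];\mathfrak L_\eta)$, and its sum has norm at most $2\|F_0\|_\varepsilon$. Each $\mathfrak C_m$ is bounded, so we may apply it and integrate term by term in each component:

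$$
\int_0^t\mathfrak CF(\tau)\,d\tau=\sum_{j\ge0}\frac{t^{j+1}}{(j+1)!}\,\mathfrak C^{j+1}F_0=F(t)-F_0 .
$$

**Uniqueness.** Let $G\in C([0,S];\mathfrak L_\eta)$ be the difference of two solutions, and suppose $G(t_0)=0$. Iterating $G(t)=\int_{t_0}^t\mathfrak CG$ gives

$$
G(t)=\int_{t_0<t_j<\dots<t_1<t}\mathfrak C^jG(t_j)\,dt_1\cdots dt_j .
$$

The simplex has volume $(t-t_0)^j/j!$. So for $t\in[t_0,S]$ with $t-t_0\le T(\eta,\eta/2)$, inequality (8) yields

$$
\|G(t)\|_{\eta/2}\le2^{-j}\max_{[0,S]}\|G\|_\eta\longrightarrow0\qquad(j\to\infty).
$$

Starting from $t_0=0$, finitely many such steps cover $[0,S]$. ∎

## 4. The condition at the origin is necessary

This section is not needed for Theorem 1.

The case $|Z|>0$ does occur under the assumptions of [RS]. Take a smooth $\Omega$ with $\Omega'>0$ on $(0,\infty)$, equal to $r$ on $[1,4]$ and to $r^2$ outside $[\frac12,5]$. It satisfies (H) and $\Omega'(0)=0$. It satisfies the doubling condition because it is comparable to $r^2$. Yet $Z\supset[1,2]^2$.

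*Proof of Proposition 2.* Fix a unit vector $e$. Let $g(y)=\lambda\max(y\cdot e,0)\exp(-|y|^2)$, with $\lambda>0$ so small that $\|g\|\le1$, and take $F_0=(g^{\otimes m})_{m\ge1}$.

Suppose a solution exists. The bound (5) does not depend on $Z$. Together with (2), it shows that

$$
t^{-1}\big(f^{(1)}(t)-g\big)\to\mathfrak C_1g^{\otimes3}\qquad\text{uniformly as }t\downarrow0 .
$$

Hence $\mathfrak C_1g^{\otimes3}$ is continuous. By (5), its last three terms in (1) are together bounded by $Mg(k)$, which tends to $g(0)=0$ as $k\to0$. So its first term,

$$
I(k)=2\int_{U_k}g(k_1)g(k_2)g(k_3)\,J\,dP\,da\,d\theta,
$$

is continuous at $0$. If (2) is imposed only at nonzero frequencies, the same argument shows that $I$ has a limit at $0$.

We now compute limits of $I$ by dominated convergence, as in Step 3. The set $N$ is disjoint from $U_0$, so the contribution of its complement tends to $I(0)$ as $k\to0$. Points of $N$ with $P\cdot e\le0$ contribute nothing in the limit, since $g(k_1)\to g(P)=0$.

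The remaining set $N_+=N\cap\{P\cdot e>0\}$ has positive measure. Fix a point of $N_+$. At this point the lower bound in (3) equals $\Omega(0)+\Omega(p)$.

First let $k=-\tau e$ with $\tau\downarrow0$. Then $|P-k|>p$, so $E>\Omega(0)+\Omega(p)$, and the point lies in $U_k$ for small $\tau$. Moreover $b\to p-a$, and $k_1,k_2,k_3$ tend to positive multiples of $P$. The integrand therefore has a positive limit, and

$$
\lim_{\tau\downarrow0}I(-\tau e)>I(0).
$$

This contradicts continuity at $0$ and proves the first assertion.

Now assume $\Omega'(0)=0$, and let $k=\tau e$ with $\tau\downarrow0$. Then

$$
E=\Omega(0)+\Omega(p)-\tau\,\Omega'(p)\,\frac{P\cdot e}{p}+o(\tau),
$$

so the point lies outside $U_k$ for small $\tau$. Hence $I(\tau e)\to I(0)$. The two directional limits differ, so $I$ has no limit at $0$. This proves the second assertion. ∎

## References

Theorem and section numbers for [GIT] and [RS] refer to the arXiv versions.

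[AL] I. Ampatzoglou, T. Léger, *On the optimal local well-posedness of the wave kinetic equation in $L^r$*, arXiv:2511.15587.

[AMPT] I. Ampatzoglou, J. K. Miller, N. Pavlović, M. Tasković, *Inhomogeneous wave kinetic equation and its hierarchy in polynomially weighted $L^\infty$ spaces*, arXiv:2405.03984.

[CDR] S. Chibbaro, G. Dematteis, L. Rondoni, *4-wave dynamics in kinetic wave turbulence*, Physica D 362 (2018).

[CP] T. Chen, N. Pavlović, *On the Cauchy problem for focusing and defocusing Gross–Pitaevskii hierarchies*, Discrete Contin. Dyn. Syst. 27 (2010).

[DH] Y. Deng, Z. Hani, *Propagation of chaos and the higher order statistics in the wave kinetic theory*, arXiv:2110.04565.

[ES] G. L. Eyink, Y.-K. Shi, *Kinetic wave turbulence*, Physica D 241 (2012); arXiv:1201.4067.

[GIT] P. Germain, A. D. Ionescu, M.-B. Tran, *Optimal local well-posedness theory for the kinetic wave equation*, J. Funct. Anal. 279 (2020); arXiv:1711.05587.

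[GST] I. Gallagher, L. Saint-Raymond, B. Texier, *From Newton to Boltzmann: Hard Spheres and Short-range Potentials*, European Mathematical Society, 2013.

[O] L. V. Ovsyannikov, *A singular operator in a scale of Banach spaces*, Dokl. Akad. Nauk SSSR 163 (1965).

[RS] M. Rosenzweig, G. Staffilani, *Uniqueness of solutions to the spectral hierarchy in kinetic wave turbulence theory*, Physica D 433 (2022), 133148; arXiv:2104.06907.

[Z] X. Zhu, *Sharp decay thresholds in weighted $L^\infty$ for wave kinetic equations with power-law dispersion*, arXiv:2607.14892.
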